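\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Mean field limit of interacting filaments\\ by an ODE with a parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessaih, Coghi and Flandoli proved that the current carried by $N$ curves with a smooth mean field interaction converges to the solution of a nonlinear vector valued PDE, and that each curve asymptotically follows the limit velocity field. We give a short proof of this theorem. The flow map solves an ordinary differential equation in a Banach space, in which the initial current is a parameter. The right-hand side is locally Lipschitz because products of bounded Lipschitz functions are bounded and Lipschitz. Both convergence statements then follow from one application of Gronwall's lemma. The rate is linear on every compact interval on which the limit exists, and no bound on the masses of the approximating currents is needed.
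\end{abstract}

\section{Introduction}

For point particles obeying $\dot X^{i}=\frac1N\sum_{j}k(X^{i}-X^{j})$, with $k$ bounded and Lipschitz, the mean field limit is a stability statement. The empirical measure already solves the limit equation, whose solutions depend continuously on their initial data in a weak topology \cite{BH,Dob}.

Bessaih, Coghi and Flandoli \cite{BCF} extended this picture to curves $\gamma_t^{i,N}:[0,1]\to\R^d$, $i=1,\dots,N$. Given real weights $\alpha_j^N$ and a matrix valued kernel $K$ with three bounded continuous derivatives, the curves move according to
\begin{equation}\label{curves}
\partial_t\gamma_t^{i,N}(\sigma)=\sum_{j=1}^N\alpha_j^N\int_0^1
K\big(\gamma_t^{i,N}(\sigma)-\gamma_t^{j,N}(\sigma')\big)\,
\partial_{\sigma'}\gamma_t^{j,N}(\sigma')\,d\sigma'.
\end{equation}
The empirical measure becomes a 1-current, which acts on vector fields $\theta$:
\begin{equation}\label{empirical}
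\xi_t^N=\sum_{j=1}^N\alpha_j^N[\gamma_t^{j,N}],\qquad
[\gamma](\theta)=\int_0^1\theta(\gamma(\sigma))\cdot\gamma'(\sigma)\,d\sigma .
\end{equation}
Their main theorem \cite[Theorem 18]{BCF} has two conclusions. If $\xi_0^N$ converges weakly, then $\xi_t^N$ converges to the unique solution of
\begin{equation}\label{pde}
\partial_t\xi_t+\operatorname{div}(b_t\,\xi_t)=(\xi_t\cdot\nabla)b_t,\qquad b_t=K*\xi_t .
\end{equation}
Moreover, each filament approaches the curve which has the same initial position and is moved by $b$. We reprove both, together with the existence and uniqueness assertions contained in the statement, in Theorem \ref{main} below.

The model comes from vortex filaments with a regularized Biot--Savart law; see \cite{BG} for a single filament. The sequel \cite{BCF2} uses the theorem, and the same flow estimates, as a step towards the 3D Euler equations. The proof in \cite{BCF} takes the current as the unknown. It establishes the completeness of a space of currents, compares the flows of two currents and their Jacobians, and constructs an invariant ball and a contraction. Stability is then proved separately on successive short intervals, and a further estimate treats the individual filaments. Uniqueness for \eqref{pde} rests on mollification and two commutator lemmas.

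Here the unknown is the flow map. It solves an autonomous equation $\dot\varphi=F(\varphi,\xi_0)$, with $F$ linear in $\xi_0$. A single inequality for $F$, in which time does not appear, replaces all the steps just listed except uniqueness for \eqref{pde}. For that we transport the test field, so that no commutator arises. Apart from this inequality, only the qualitative regularity of one flow at a time is needed. No result of \cite{BCF} is used.

The two devices are classical. Solving for the flow map in a Banach space is the particle trajectory method for the Euler equations \cite[Chapter 4]{MB}. For point particles, the flow is studied as a function of the initial measure by Braun and Hepp \cite{BH} and in Golse's notes \cite[Section 1.3]{Gol}; see \cite[Section 4.1]{GPS} for a recent use. Uniqueness by duality is standard for the continuity equation \cite[Proposition 8.1.7]{AGS}, and Bonicatto, Del Nin and Rindler \cite{BDR} applied it to the linear transport of currents. The description of filaments by currents and their push-forwards is that of \cite{BCF}. Our contribution is the observation that, in the $C^2$ norm, the trajectory equation is Lipschitz with respect to the \emph{weak} norm of its parameter, and that this yields both conclusions at once. We do not revisit the abstract drifts or the random filaments also considered in \cite{BCF}.

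Section \ref{s:prelim} fixes the notation. Section \ref{s:lagr} contains the basic inequality and solves the equation for the flow. Section \ref{s:euler} identifies the result with the solution of \eqref{pde}. Section \ref{s:dep} treats the dependence on $\xi_0$, and Section \ref{s:fil} applies it to filaments.

\section{Preliminaries on 1-currents}\label{s:prelim}

We write $C_b^k$ for the Banach space of $C^k$ functions on $\R^d$ whose derivatives of orders $0,\dots,k$ are bounded, normed by the sum of their supremum norms. Values are in $\R^d$ unless otherwise stated. Throughout, $K\in C_b^3(\R^d,\R^{d\times d})$. This class coincides with the class $\mathcal UC_b^3$ of \cite{BCF}. We shall use the following elementary rule for functions on a metric space.
\begin{itemize}
\item[(P)] Sums and products of bounded Lipschitz functions are bounded and Lipschitz. So is $f\circ g$, if $f$ is bounded and Lipschitz and $g$ is Lipschitz. The resulting constants depend only on those of the ingredients.
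\end{itemize}

\subsection{Generalities}

The space of currents is $\M=(C_b)'$. With $\|\theta\|_{BL}=\|\theta\|_\infty+\Lip(\theta)$, the mass and the weak norm of $\xi\in\M$ are
\[
|\xi|_\M=\sup_{\|\theta\|_\infty\le1}\xi(\theta),\qquad
\|\xi\|=\sup_{\|\theta\|_{BL}\le1}\xi(\theta).
\]
As in \cite{BCF}, $\M_w$ denotes $\M$ equipped with $\|\cdot\|$, and weak convergence is convergence in $\M_w$; see also Remark \ref{r:weak}. Strictly speaking, $\|\cdot\|$ is a norm on finite vector measures and a seminorm on $\M$. Uniqueness for \eqref{pde} is understood up to distance zero, which for measures means equality.

Writing $\eta(h)-\xi(g)=(\eta-\xi)(h)+\xi(h-g)$ gives
\begin{equation}\label{pair}
|\eta(h)-\xi(g)|\le\|\eta-\xi\|\,\|h\|_{BL}+|\xi|_\M\|h-g\|_\infty .
\end{equation}

Let $K_i$ be the $i$-th row of $K$, regarded as a vector field, and set $(K*\xi)_i(x)=\xi(K_i(x-\cdot))$. By Taylor's formula, $x\mapsto K_i(x-\cdot)$ is a $C^2$ map from $\R^d$ into $C_b$. We may therefore differentiate twice under $\xi$. Since $K$, $DK$ and $D^2K$ are bounded and Lipschitz,
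\begin{equation}\label{conv}
\|K*\xi\|_{C_b^2}\le C_K\|\xi\|,\qquad
\Lip\big(D^2(K*\xi)\big)\le C_K|\xi|_\M .
\end{equation}

\subsection{Push-forward}

Our maps belong to the affine Banach space $\X=\id+C_b^2$, and they need not be invertible. Let $\X_R=\{\varphi\in\X:\|\varphi-\id\|_{C_b^2}\le R\}$. For $\varphi\in\X$, the pull-back of a field and the push-forward of a current are
\[
(\varphi^*\theta)(y)=D\varphi(y)^T\theta(\varphi(y)),\qquad
(\varphi_\sharp\xi)(\theta)=\xi(\varphi^*\theta).
\]
The definition and the chain rule give, for $\xi\in\M$ and a $C^1$ curve $\gamma$,
\begin{equation}\label{push}
|\varphi_\sharp\xi|_\M\le\|D\varphi\|_\infty|\xi|_\M,\qquad
\varphi_\sharp[\gamma]=[\varphi\circ\gamma].
\end{equation}

\section{Lagrangian current dynamics}\label{s:lagr}

Following \cite{BCF}, we say that $\xi\in C([0,T];\M_w)$ solves the \emph{flow equation} if
\begin{equation}\label{floweq}
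\xi_t=(\varphi_t)_\sharp\xi_0,\qquad\text{where}\quad
\partial_t\varphi_t(x)=(K*\xi_t)(\varphi_t(x)),\quad\varphi_0(x)=x .
\end{equation}
Eliminating $\xi_t$ leads to an equation in $\X$:
\begin{equation}\label{ode}
\dot\varphi_t=F(\varphi_t,\xi_0),\quad\varphi_0=\id,\qquad\text{where}\quad
F(\varphi,\xi)=(K*\varphi_\sharp\xi)\circ\varphi .
\end{equation}

\subsection{The estimate on the drift}

\begin{lemma}\label{key}
For every $R>0$ there is $L=L(R,K,d)>0$ such that, for all $\varphi,\psi\in\X_R$ and $\xi,\eta\in\M$,
\[
\|\psi_\sharp\eta-\varphi_\sharp\xi\|+\|F(\psi,\eta)-F(\varphi,\xi)\|_{C_b^2}
\le L\big(\|\eta-\xi\|+|\xi|_\M\|\psi-\varphi\|_{C_b^2}\big).
\]
\end{lemma}

\begin{proof}
Fix a field $\theta$ with $\|\theta\|_{BL}\le1$, a point $x$, an index $i$ and a multi-index $\beta$ with $|\beta|\le2$. The numbers $(\varphi_\sharp\xi)(\theta)$ and $\partial^\beta F_i(\varphi,\xi)(x)$ both have the form $\xi(g_\varphi)$, with respectively
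\[
g_\varphi(y)=D\varphi(y)^T\theta(\varphi(y))
\qquad\text{and}\qquad
g_\varphi(y)=D\varphi(y)^T\,\partial_x^\beta\big[K_i(\varphi(x)-\varphi(y))\big].
\]
By the chain rule, the components of $g_\varphi(y)$ are fixed polynomials in the entries of
\[
D\varphi(y),\quad\theta(\varphi(y)),\quad D\varphi(x),\quad D^2\varphi(x),\quad
(D^kK)(\varphi(x)-\varphi(y))\quad(k=0,1,2).
\]
Each of these is a bounded Lipschitz function of $(\varphi,y)\in\X_R\times\R^d$, uniformly in $x$ and $\theta$. Indeed, $\varphi(y)$ and $D\varphi(y)$ are $1$-Lipschitz in $\varphi$ and $(1+R)$-Lipschitz in $y$, while $\varphi(x)$, $D\varphi(x)$ and $D^2\varphi(x)$ are $1$-Lipschitz in $\varphi$ and do not depend on $y$. By (P), there is $c=c(R,K,d)$ with
\[
\|g_\psi\|_{BL}\le c,\qquad\|g_\psi-g_\varphi\|_\infty\le c\,\|\psi-\varphi\|_{C_b^2}.
\]
Apply \eqref{pair} to $\eta(g_\psi)-\xi(g_\varphi)$ and take suprema over $\theta$ and $x$.
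\end{proof}

No derivative is lost, because $D^2\varphi$ is evaluated only at $x$, whereas the weak norm asks for Lipschitz regularity only in $y$. Note also that the mass of $\eta$ does not occur.

\subsection{Regularity of a flow}

The following textbook facts serve to identify the solutions of \eqref{pde}, \eqref{floweq} and \eqref{ode} with one another. The constants in them play no role.

\begin{lemma}\label{reg}
Let $\varphi$ be the flow of a field $b\in C([0,T];C_b^2)$. Then $t\mapsto\varphi_t$ is a Lipschitz path in $\X$, the matrices $(D\varphi_t)^{-1}$ are uniformly bounded, and $\varphi_t^{-1}(x)$ is $C^1$ and Lipschitz in $(t,x)$. If $\sup_t\Lip(D^2b_t)<\infty$, then $D^2\varphi_t(x)$ is also Lipschitz in $(t,x)$.
\end{lemma}

\begin{proof}
By differentiable dependence on the initial point, each $\varphi_t$ is a $C^2$ diffeomorphism and, with $A=Db_t(\varphi_t)$,
\begin{gather*}
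\partial_tD\varphi=A\,D\varphi,\qquad\partial_t(D\varphi)^{-1}=-(D\varphi)^{-1}A,\\
\partial_tD^2\varphi=A\,D^2\varphi+D^2b_t(\varphi_t)(D\varphi,D\varphi).
\end{gather*}
Taken in this order, these are linear equations with bounded coefficients. Their solutions and the time derivatives of the solutions are thus bounded, as is $\partial_t\varphi=b_t(\varphi_t)$. This proves the first two claims. The third follows from the inverse function theorem for $(t,x)\mapsto(t,\varphi_t(x))$. Under the additional hypothesis the coefficients of the last equation are Lipschitz in $x$, uniformly in $t$, and by Gronwall's lemma so is its solution.
\end{proof}

\subsection{Well posedness and maximal solutions}

\begin{theorem}\label{wp}
For every $\xi_0\in\M$, equation \eqref{ode} has a unique maximal solution $\varphi\in C^1([0,T_{\xi_0});\X)$, with $T_{\xi_0}>0$. If $T_{\xi_0}<\infty$, this solution leaves every $\X_R$. The flow equation \eqref{floweq} is solvable on $[0,T]$ exactly when $T<T_{\xi_0}$, and its only solution is then $\xi_t=(\varphi_t)_\sharp\xi_0$.
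\end{theorem}

\begin{proof}
By Lemma \ref{key}, $F(\cdot,\xi_0):\X\to C_b^2$ is Lipschitz, hence bounded, on each $\X_R$. The Picard--Lindel\"of theorem gives a unique maximal solution. A solution confined to $\X_R$ up to a finite time has bounded speed, so it has a limit at that time and can be continued.

For $T<T_{\xi_0}$, the path $\xi_t=(\varphi_t)_\sharp\xi_0$ is continuous in $\M_w$ by Lemma \ref{key}, and evaluating \eqref{ode} at $x$ gives \eqref{floweq}. Conversely, let $\xi$ solve \eqref{floweq} on $[0,T]$. By \eqref{conv} and Lemma \ref{reg}, its flow is a continuous path in $\X$, and it satisfies $\varphi_t(x)=x+\int_0^tF(\varphi_s,\xi_0)(x)\,ds$. Since $s\mapsto F(\varphi_s,\xi_0)$ is continuous in $C_b^2$, this flow solves \eqref{ode} on $[0,T]$.
\end{proof}

\section{Eulerian current dynamics}\label{s:euler}

For vector fields $b$ and $\theta$, put $\Lie_b\theta=(D\theta)b+(Db)^T\theta$.

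\begin{definition}\label{def}
A current-valued solution of \eqref{pde} is a path $\xi\in C([0,T];\M_w)$ with $\sup_t|\xi_t|_\M<\infty$ such that, with $b_s=K*\xi_s$,
\begin{equation}\label{weak}
\xi_t(\theta)=\xi_0(\theta)+\int_0^t\xi_s(\Lie_{b_s}\theta)\,ds
\end{equation}
for all $t\in[0,T]$ and all $\theta\in C_b^1$ with Lipschitz derivative.
\end{definition}

This class contains all solutions in the sense of \cite[Definition 10]{BCF}; Remark \ref{r:def} compares the two notions. We do not assume $\operatorname{div}b=0$.

\begin{theorem}\label{euler}
Equation \eqref{pde} has a current-valued solution on $[0,T]$ starting from $\xi_0\in\M$ exactly when $T<T_{\xi_0}$. The solution is unique and is given by the flow equation. If $\xi_0$ is a measure, the solution of the flow equation satisfies \eqref{weak} for all $\theta\in C_b^1$.
\end{theorem}

Both directions rest on one identity. If $\varphi$ is the flow of $b\in C([0,T];C_b^2)$ and $\theta_t(x)$ is $C^1$ in $(t,x)$, the product rule and $\partial_tD\varphi_t=Db_t(\varphi_t)D\varphi_t$ give
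\begin{equation}\label{lie}
\partial_t(\varphi_t^*\theta_t)=\varphi_t^*\big(\partial_t\theta_t+\Lie_{b_t}\theta_t\big).
\end{equation}

\subsection{From the flow to the PDE}

Let $\xi$ solve \eqref{floweq}. Its mass is bounded by \eqref{push}. For $\theta\in C_b^1$, identity \eqref{lie} gives, pointwise,
\[
\varphi_t^*\theta=\theta+\int_0^t\varphi_s^*(\Lie_{b_s}\theta)\,ds .
\]
Applying $\xi_0$ and exchanging it with the integral yields \eqref{weak}. If $D\theta$ is Lipschitz, the exchange is valid because the integrand is a continuous path in $C_b$. If $\xi_0$ is a measure, it is valid for every $\theta\in C_b^1$ by Fubini's theorem.

\subsection{From the PDE to the flow}

Let $\xi$ be a current-valued solution and let $\varphi$ be the flow of $b=K*\xi$. By \eqref{conv}, all of Lemma \ref{reg} applies. Fix $\tau\in[0,T]$ and $\theta\in C_b^2$, and define $\theta_s$ by $\varphi_s^*\theta_s=\varphi_\tau^*\theta$, that is,
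\[
\theta_s=\big((D\varphi_s)^{-T}\,\varphi_\tau^*\theta\big)\circ\varphi_s^{-1}.
\]
By Lemma \ref{reg}, the chain rule and (P), this field is $C^1$ in $(s,x)$, and both $\theta_s$ and $D\theta_s$ are bounded and Lipschitz in $(s,x)$. Hence each $\theta_s$ is admissible in \eqref{weak}, and $\Lie_{b_r}\theta_s$ is a bounded Lipschitz field depending continuously on $(r,s)$ in $C_b$. By \eqref{lie}, $\partial_s\theta_s=-\Lie_{b_s}\theta_s$ pointwise, and therefore in $C_b$. The function $f(r,s)=\xi_r(\theta_s)$ thus has partial derivatives
\[
\partial_rf=\xi_r(\Lie_{b_r}\theta_s),\qquad\partial_sf=-\xi_r(\Lie_{b_s}\theta_s),
\]
where the right-hand sides are continuous by \eqref{pair} and the bound on the mass. They cancel when $r=s$, so $f(\tau,\tau)=f(0,0)$. This means that
\[
\xi_\tau(\theta)=\xi_0(\varphi_\tau^*\theta).
\]
Every bounded Lipschitz field is a uniform limit of fields in $C_b^2$, so $\|\xi_\tau-(\varphi_\tau)_\sharp\xi_0\|=0$. In particular $K*(\varphi_\tau)_\sharp\xi_0=b_\tau$, and $\tau\mapsto(\varphi_\tau)_\sharp\xi_0$ solves \eqref{floweq}. Theorem \ref{euler} now follows from Theorem \ref{wp}.\ \rule{0.5em}{0.5em}

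\section{Continuous dependence on initial conditions}\label{s:dep}

\begin{theorem}\label{dep}
Let $\xi_0\in\M$ and $0<T<T_{\xi_0}$. There are $\delta,C>0$ such that every $\eta_0\in\M$ with $\|\eta_0-\xi_0\|\le\delta$ satisfies $T_{\eta_0}>T$ and
\[
\|\psi_t-\varphi_t\|_{C_b^2}+\|(\psi_t)_\sharp\eta_0-(\varphi_t)_\sharp\xi_0\|
\le C\|\eta_0-\xi_0\|,\qquad0\le t\le T.
\]
Here $\varphi$ and $\psi$ solve \eqref{ode} with parameters $\xi_0$ and $\eta_0$.
\end{theorem}

\begin{proof}
Choose $R>1$ with $\varphi_t\in\X_{R-1}$ for $t\le T$, and take $L$ from Lemma \ref{key}. Put
\[
m=|\xi_0|_\M,\quad a=LTe^{LmT},\quad\delta=\frac1{2a},\quad
\varepsilon=\|\eta_0-\xi_0\|,\quad u(t)=\|\psi_t-\varphi_t\|_{C_b^2}.
\]
Consider times $t\le T$ with $t<T_{\eta_0}$. As long as $u\le1$, both maps lie in $\X_R$, and Lemma \ref{key} gives
\[
u(t)\le L\int_0^t\big(\varepsilon+m\,u(s)\big)\,ds .
\]
By Gronwall's lemma, $u(t)\le a\varepsilon\le\frac12$. Since $u$ is continuous and $u(0)=0$, it never reaches $1$. So $\psi$ stays in $\X_R$ at all these times, and Theorem \ref{wp} forces $T_{\eta_0}>T$. Finally, Lemma \ref{key} bounds the distance between the two currents by $L(1+ma)\varepsilon$.
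\end{proof}

\section{Interacting filaments and their mean field limit}\label{s:fil}

\subsection{Filaments as currents}

Let $\gamma_0^{1,N},\dots,\gamma_0^{N,N}$ be $C^1$ curves, let $\xi_0^N$ be their current \eqref{empirical}, and let $\varphi^N$ solve \eqref{ode} with parameter $\xi_0^N$.

\begin{proposition}\label{fil}
System \eqref{curves} has a solution of class $C^1([0,T]\times[0,1])$ with these initial curves exactly when $T<T_{\xi_0^N}$. The only such solution is $\gamma_t^{i,N}=\varphi_t^N\circ\gamma_0^{i,N}$, and its current is $\xi_t^N=(\varphi_t^N)_\sharp\xi_0^N$.
\end{proposition}

\begin{proof}
In terms of \eqref{empirical}, the system reads $\partial_t\gamma_t^{i,N}=(K*\xi_t^N)(\gamma_t^{i,N})$. The curves $\varphi_t^N\circ\gamma_0^{i,N}$ are $C^1$ in $(t,\sigma)$ and have current $(\varphi_t^N)_\sharp\xi_0^N$ by \eqref{push}, so they solve it. Conversely, the current of a $C^1$ solution is continuous in $\M_w$, because the curves and their tangents are uniformly continuous in $(t,\sigma)$. The system says that the curves are carried by the flow of $K*\xi^N$. By \eqref{push}, $\xi^N$ solves \eqref{floweq}, and Theorem \ref{wp} identifies that flow with $\varphi^N$.
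\end{proof}

\subsection{Mean field result}

Given the limit $\xi$, the curves $\overline\gamma^{\,i,N}$ driven by the mean field are defined by
\[
\partial_t\overline\gamma_t^{\,i,N}(\sigma)=(K*\xi_t)\big(\overline\gamma_t^{\,i,N}(\sigma)\big),
\qquad\overline\gamma_0^{\,i,N}=\gamma_0^{i,N}.
\]

\begin{theorem}\label{main}
Let $K\in C_b^3(\R^d,\R^{d\times d})$. For each $N$, take real weights $\alpha_i^N$ and $C^1$ curves $\gamma_0^{i,N}$, $i=1,\dots,N$. Suppose that $\varepsilon_N=\|\xi_0^N-\xi_0\|\to0$ for some $\xi_0\in\M$.

Then there is $T>0$ such that the flow equation has solutions $\xi$ and $\xi^N$ on $[0,T]$, starting from $\xi_0$ and from every $\xi_0^N$. For any such $T$, these solutions are unique, $\xi^N$ is the current of the unique solution of \eqref{curves}, and $\xi$ is the unique current-valued solution of \eqref{pde}. Moreover, there is $C$ such that, for all large $N$,
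\begin{itemize}
\item[i)] $\displaystyle\sup_{t\in[0,T]}\|\xi_t^N-\xi_t\|\le C\varepsilon_N$;
\item[ii)] $\displaystyle\max_{i\le N}\ \sup_{(t,\sigma)\in[0,T]\times[0,1]}
\big|\gamma_t^{i,N}(\sigma)-\overline\gamma_t^{\,i,N}(\sigma)\big|\le C\varepsilon_N$.
\end{itemize}
In particular, both quantities tend to zero.
\end{theorem}

\begin{proof}
Fix $0<T_0<T_{\xi_0}$. By Theorem \ref{dep}, $T_{\xi_0^N}>T_0$ for all but finitely many $N$. The remaining lifetimes are positive, so a common $T$ exists. Any common $T$ satisfies $T<T_{\xi_0}$ by Theorem \ref{wp}. That theorem, Proposition \ref{fil} and Theorem \ref{euler} give the uniqueness and the descriptions of $\xi^N$ and $\xi$.

Now apply Theorem \ref{dep} on $[0,T]$ with $\eta_0=\xi_0^N$. Its bound on the currents is i). Its bound on the flows gives ii), because
\[
\gamma_t^{i,N}-\overline\gamma_t^{\,i,N}=(\varphi_t^N-\varphi_t)\circ\gamma_0^{i,N}.
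\]
\end{proof}

We close by checking the statement against the conventions of \cite{BCF}.

\begin{remark}\label{r:weak}\rm
In \cite{BCF}, convergence in $\M_w$ is identified with convergence against every field in $C_b$, and the proof starts from the former. Theorem \ref{main} covers both readings. Under the latter, the masses are bounded by the Banach--Steinhaus theorem. A sequence of signed measures on $\R^d$ with bounded total variation, whose integrals against each bounded Lipschitz function converge, converges in the dual bounded Lipschitz norm \cite{HSWZ}. Applied to each component, this gives $\varepsilon_N\to0$.

Our hypothesis is strictly weaker, since it allows unbounded masses. A circle of length $\ell\to0$ with weight $\ell^{-3/2}$ has mass $\ell^{-1/2}$. Its weak norm is at most $\ell^{1/2}$, as one sees by subtracting a constant from the test field.
\end{remark}

\begin{remark}\label{r:def}\rm
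Definition 10 of \cite{BCF} differs from Definition \ref{def} in two respects. First, it asks for continuity in time in the mass norm. This has to be read as weak continuity if moving filaments are to be solutions. For instance, if $d=2$ and $K$ is the constant matrix of a rotation by $\pi/2$, a unit segment of weight one translates perpendicularly to itself, and $|\xi_t-\xi_s|_\M=2$ for $t\ne s$.

Second, it tests against all of $C_b^1$. The limit in Theorem \ref{main} passes these tests by the last assertion of Theorem \ref{euler}, because $\xi_0$ may be replaced by a measure at distance zero from it. Indeed, let $\mu$ be the finite measure representing $\xi_0$ on compactly supported fields. Let $\chi_r:\R^d\to[0,1]$ be a compactly supported $1$-Lipschitz function equal to $1$ on the ball of radius $r$. If $\|\theta\|_{BL}\le1$ and this ball contains the $N$-th family of initial curves, then
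\[
|\xi_0(\theta)-\mu(\chi_r\theta)|=\big|(\xi_0-\xi_0^N)\big((1-\chi_r)\theta\big)\big|\le2\varepsilon_N .
\]
Letting $r\to\infty$ and then $N\to\infty$ gives $\|\xi_0-\mu\|=0$. By Lemma \ref{key}, $\xi_0$ and $\mu$ generate the same flow, and their push-forwards stay at distance zero.
\end{remark}

\end{document}
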